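\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Cat}[1]{#1\textsf{-Cat}}
\newcommand{\opCat}[1]{#1\textsf{-opCat}}
\newcommand{\sHopf}[1]{#1\textsf{-sHopf}}
\newcommand{\Hopf}[1]{#1\textsf{-Hopf}}
\newcommand{\opsHopf}[1]{#1\textsf{-opsHopf}}
\newcommand{\opHopf}[1]{#1\textsf{-opHopf}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
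\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Hopf categories without flatness]{Free and cofree Hopf categories without flatness, closedness or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Vv$ be a locally presentable category with an accessible monoidal product and a braiding, which need not be invertible. We prove that Hopf $\Vv$-categories form a locally presentable category, and that every semi-Hopf $\Vv$-category has a free and a cofree Hopf category. This removes the flatness, closedness and symmetry hypotheses from a theorem of Gro{\ss}kopf and Vercruysse. When the monoidal product preserves filtered colimits, every uncountable rank of presentability passes from $\Vv$ to Hopf $\Vv$-categories. Examples show that neither accessibility nor uncountability can be omitted. Both adjoints are described by iterated convolution inverses. The description also applies to the opposite of $\Vv$, which allows us to answer the questions of the same authors on Hopf opcategories.
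\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

There are two universal ways of turning a monoid into a group: one can adjoin an inverse for every element, or one can keep only the elements that already have one. They give the left and the right adjoint of the inclusion of groups in monoids, and they work equally well for groupoids and categories. For bialgebras over a field, the analogue of the first is the Hopf envelope of Takeuchi and Manin \cite{Takeuchi,Manin}; see also \cite[Theorem 2.6.3]{Pareigis}. The analogue of the second is the cofree Hopf algebra, whose existence was proved by Agore \cite{Agore} and which was constructed explicitly by Chirvasitu \cite{Chi}.

Over a general monoidal base, the known theorems giving both adjoints need exactness conditions on the tensor product. Porst \cite{Porst1} works in a locally finitely presentable symmetric monoidal category whose tensor square and cube preserve directed colimits. He obtains the right adjoint if the tensor square preserves extremal epimorphisms, and the left adjoint if it preserves extremal monomorphisms. For modules over a commutative ring, his method gives both adjoints when the ring is absolutely flat \cite{Porst2}. Agore, Gordienko and Vercruysse \cite[Theorem 4.6 and its dual]{AGV} allow a braided base and do not assume local presentability, but impose a list of other conditions. The general criteria of Ulmer and Forsman \cite{Ulmer,Forsman} show that categories of this kind are accessible. They do not directly supply limits or colimits, because a bialgebra has tensor products both in the domain and in the codomain of its operations.

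Hopf categories \cite{BCV} are the common generalization of Hopf algebras and groupoids. In this setting, Gro{\ss}kopf and Vercruysse \cite[Theorem 3.9]{GV} proved that the category $\Hopf\Vv$ is locally presentable and that its inclusion in the category $\sHopf\Vv$ of semi-Hopf categories has both adjoints. They assume that $\Vv$ is locally presentable, closed, symmetric and \emph{very flat}. The last condition asks that tensoring with any object preserve jointly monic families. It is restrictive: the modules over a commutative ring satisfy it only if the ring is a finite product of fields (Remark \ref{rem:rings}).

Our main result, Theorem \ref{thm:main}, gives the same conclusions for \emph{every locally presentable category with an accessible monoidal product and a lax braiding}. No exactness property of the product is used. To our knowledge this is new already for one object and a symmetric base. We also show that if $\Vv$ is locally $\lambda$-presentable with $\lambda$ uncountable, and its product preserves filtered colimits, then $\Hopf\Vv$ is locally $\lambda$-presentable. The theorem is false without accessibility (Example \ref{ex:wild}), and the statement on ranks is false for $\lambda=\aleph_0$ (Example \ref{ex:rank}).

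The proof follows the two constructions for monoids. Call a morphism \emph{stably invertible} if it has a convolution inverse, this inverse has a convolution inverse for the co-opposite comultiplication, and so on (Section \ref{se:stable}). In Section \ref{se:construction} we show that the free Hopf category over $A$ is the universal stably invertible $\Vv$-functor out of $A$. Similarly, the Hom-objects of the cofree Hopf category are the universal stably invertible coalgebra morphisms into those of $A$. Neither statement involves presentability. Iterated inverses are familiar from Manin's presentation of the Hopf envelope, and Chirvasitu \cite[Section 3]{Chi} used their uniqueness to produce epimorphisms and monomorphisms of bialgebras. The identities in Lemma \ref{le:locus} go back to Takeuchi's construction and to Porst's Crucial Lemma \cite[Lemma 38]{Porst1}. What replaces flatness is the way we use them. The coequalizer in $\Vv$ of an antipode axiom is always a coalgebra, and a universal property forces the quotient morphism to have a left inverse. We therefore never need a jointly monic family in $\Vv$.

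Section \ref{se:lp} contains the main theorem and the two examples. It also deals with the questions on Hopf opcategories raised in \cite[Section 5]{GV}. Free and cofree Hopf opcategories exist, and Hopf opcategories with a fixed set of objects form a locally presentable category. The category of all of them is never accessible (Theorem \ref{thm:op}).

\section{Preliminaries on Hopf categories and presentability}

This section fixes notation and collects known facts.

\subsection{Lax braidings}

Let $(\Vv,\ot,I)$ be a monoidal category, whose constraints we suppress. A \emph{lax braiding} \cite{DPS} is a natural family $c_{U,W}:U\ot W\to W\ot U$, not necessarily invertible, such that $c_{U,I}=1=c_{I,U}$ and
\[
c_{U,W\ot Z}=(1\ot c_{U,Z})(c_{U,W}\ot 1),\qquad c_{U\ot W,Z}=(c_{U,Z}\ot 1)(1\ot c_{W,Z}).
\]
Throughout, $\Vv$ has a lax braiding; then so does $\Vv^{op}$. We write $c^n$ for the composite of $n$ consecutive instances of $c$, and we omit indices that are determined by the context.

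The category $\Coalg(\Vv)$ of coalgebras $(C,\delta,\epsilon)$ is monoidal, the comultiplication of $C\ot D$ being $(1\ot c\ot 1)(\delta\ot\delta)$. The same holds for the category $\Alg(\Vv)$ of algebras. The Yang--Baxter equation, which follows from the axioms above, shows that $(C,c\delta,\epsilon)$ is again a coalgebra. Hence we have coalgebras
\[
C^{(n)}=(C,c^n\delta,\epsilon),\qquad n\geq 0.
\]
A coalgebra morphism $C\to D$ is also a coalgebra morphism $C^{(n)}\to D^{(n)}$.

\begin{lemma}\label{le:cop}
The morphism $c:(C\ot D)^{(1)}\to D^{(1)}\ot C^{(1)}$ is a coalgebra morphism.
\end{lemma}

\begin{proof}
On fourfold tensor products put $a=c\ot c$ and $b=1\ot c\ot 1$. Then $c_{U\ot U',W\ot W'}=bab$, and its naturality gives $a(bab)=(bab)a$. Comultiplicativity of $c$ is the equation $a(bab)b(\delta\ot\delta)=ba(bab)(\delta\ot\delta)$, which follows. The counits clearly match.
\end{proof}

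\subsection{Semi-Hopf and Hopf categories}

We use the conventions of \cite{GV}. A $\Vv$-category $K$ has a set of objects $K^0$, Hom-objects $K_{xy}$, compositions $m:K_{xy}\ot K_{yz}\to K_{xz}$ and units $j_x:I\to K_{xx}$. The category of all $\Vv$-categories is $\Cat\Vv$. A subscript $X$, as in $\Cat\Vv_X$, means that we fix the set of objects $X$ and only allow morphisms that are the identity on $X$. A \emph{graph} over $X$ is an object of $\Vv^{X\times X}$. For a map $u:X\to K^0$, the $\Vv$-category $u^*K$ over $X$ has Hom-objects $K_{ux,uy}$. A $\Vv$-functor $A\to K$ with object map $u$ is the same as a morphism $A\to u^*K$ in $\Cat\Vv_X$.

The opposite $K^{op}$ has $K^{op}_{xy}=K_{yx}$ and composition $mc$. The product $K\ot L$ has objects $K^0\times L^0$, Hom-objects $K_{xy}\ot L_{x'y'}$ and composition $(m\ot m)(1\ot c\ot 1)$. If $K^0=L^0=X$, we write $K\bullet L$ for its full subcategory on the diagonal. This makes $\Cat\Vv_X$ a monoidal category, whose unit $\mathbb I$ has all Hom-objects equal to $I$.

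A \emph{semi-Hopf $\Vv$-category} is a $\Coalg(\Vv)$-category, and $\sHopf\Vv=\Cat{\Coalg(\Vv)}$. Equivalently, it is a $\Vv$-category $A$ with $\Vv$-functors $\delta:A\to A\bullet A$ and $\epsilon:A\to\mathbb I$ that make it a coalgebra in $\Cat\Vv_{A^0}$.

A coalgebra $C$ and a $\Vv$-category $K$ determine the \emph{convolution category} $[C,K]$. Its objects are those of $K$, and its arrows from $x$ to $y$ are the morphisms $C\to K_{xy}$ of $\Vv$. Composition, in diagrammatic order, and identities are given by
\[
f*g=m(f\ot g)\delta,\qquad e_x=j_x\epsilon .
\]
This is functorial for $\Vv$-functors $K\to L$ and for coalgebra morphisms $C'\to C$. An isomorphism $f$ of $[C,K]$ is called \emph{convolution invertible}, and its inverse is written $f^\dagger$.

A semi-Hopf category $A$ is a \emph{Hopf $\Vv$-category} if, for all $x,y$, the identity of $A_{xy}$ has an inverse $S:A_{xy}\to A_{yx}$ in $[A_{xy},A]$. The Hopf categories form a full subcategory $\Hopf\Vv$ of $\sHopf\Vv$. If $A$ is Hopf, so is $u^*A$.

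\subsection{Locally presentable categories}

A monoidal product is \emph{accessible} if, for some regular cardinal $\lambda$, it preserves $\lambda$-filtered colimits in each variable. This holds in particular when it preserves all colimits in each variable, as in a closed symmetric monoidal category. We use the following results.

\begin{enumerate}[(P1)]
\item A category is locally $\lambda$-presentable if and only if it is cocomplete and has a strong generator of $\lambda$-presentable objects \cite[1.20]{AR}.
\item A full reflective subcategory of a locally $\lambda$-presentable category that is closed under $\lambda$-filtered colimits is locally $\lambda$-presentable \cite[1.39]{AR}.
\item A functor between locally presentable categories has a left adjoint if it is accessible and preserves limits \cite[1.66]{AR}. It has a right adjoint if it preserves colimits, by the special adjoint functor theorem.
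\item Inserters and equifiers of accessible functors between accessible categories are accessible \cite[2.72, 2.76]{AR}. An accessible category that is complete or cocomplete is locally presentable \cite[2.47]{AR}.
\item Let $\lambda$ be an uncountable regular cardinal and let $\mathcal K,\mathcal L$ be $\lambda$-accessible categories with colimits of $\omega$-chains. Let $F,G:\mathcal K\to\mathcal L$ preserve $\lambda$-filtered colimits and colimits of $\omega$-chains, and let $F$ preserve $\lambda$-presentable objects. Then the inserter of $F$ and $G$, and the equifier of any two transformations $F\Rightarrow G$, are $\lambda$-accessible. Their $\lambda$-presentable objects are those that are $\lambda$-presentable in $\mathcal K$. See \cite[Theorems 3.1 and 4.1]{Pos}; the result goes back to \cite{Ulmer}.
\end{enumerate}

\section{Stably invertible morphisms}\label{se:stable}

In this section $\Vv$ is an arbitrary monoidal category with a lax braiding.

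\subsection{Chains of inverses}

\begin{definition}
Let $C$ be a coalgebra, $K$ a $\Vv$-category and $f:C\to K_{xy}$ a morphism of $\Vv$. A \emph{chain of inverses} for $f$ is a sequence $f_0=f,f_1,f_2,\dots$ in which $f_{n+1}$ is the inverse of $f_n$ in $[C^{(n)},K]$. Thus $f_n$ has codomain $K_{xy}$ for even $n$ and $K_{yx}$ for odd $n$. We call $f$ \emph{stably invertible} if it has a chain of inverses. A $\Vv$-functor from a semi-Hopf category to a $\Vv$-category is \emph{stably invertible} if all its components are.
\end{definition}

A chain of inverses is unique when it exists. The morphisms $j_x:I\to K_{xx}$ and $\epsilon:C\to\mathbb I_{xy}$ are stably invertible, with constant chains.

\begin{lemma}\label{le:formal}
Let $h:C'\to C$ be a coalgebra morphism and $g:K\to L$ a $\Vv$-functor.
\begin{enumerate}[(i)]
\item If $f:C\to K_{xy}$ is stably invertible, so is $gfh$, and $(gfh)_n=gf_nh$.
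\item Suppose that $h$ is epic and the components of $g$ are monic in $\Vv$. Let $(u_n)$ be a sequence of morphisms from $C$ to $K_{xy}$ and $K_{yx}$ alternately. If $(gu_nh)$ is a chain of inverses, so is $(u_n)$.
\item If $f:C\to K_{xy}$ is stably invertible, then $f_1$ is stably invertible both as a morphism $C^{(1)}\to K_{yx}$ and as a morphism $C\to K^{op}_{xy}$. In both cases its chain is $(f_{n+1})_{n\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assignment $u\mapsto guh$ is a functor $[C^{(n)},K]\to[C'^{(n)},L]$, and it is faithful under the hypotheses of (ii). This proves (i) and (ii). The first half of (iii) is immediate. The second follows from $mc(u\ot v)c^n\delta=m(v\ot u)c^{n+1}\delta$, which says that $[C^{(n)},K^{op}]$ is the opposite of $[C^{(n+1)},K]$.
\end{proof}

\begin{lemma}\label{le:products}
\begin{enumerate}[(i)]
\item If $f:C\to K_{xy}$ and $g:D\to K_{yz}$ are convolution invertible, so is $m(f\ot g):C\ot D\to K_{xz}$, with inverse $mc(f^\dagger\ot g^\dagger)$. If they are stably invertible, so is $m(f\ot g)$, with chain $mc^n(f_n\ot g_n)$.
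\item If $f:C\to K_{xy}$ and $g:C\to L_{x'y'}$ are convolution invertible, so is the arrow $(f\ot g)\delta$ of $[C,K\ot L]$, with inverse $(f^\dagger\ot g^\dagger)c\delta$. If they are stably invertible, so is $(f\ot g)\delta$, with chain $(f_n\ot g_n)c^n\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $[C\ot D,K]$ we have $m(f\ot g)=(f\ot\epsilon)*(\epsilon\ot g)$. Since $1\ot\epsilon$ and $\epsilon\ot 1$ are coalgebra morphisms, both factors are invertible. The inverse of their composite is
\[
(\epsilon\ot g^\dagger)*(f^\dagger\ot\epsilon)=m(g^\dagger\ot f^\dagger)c=mc(f^\dagger\ot g^\dagger).
\]
By Lemma \ref{le:cop} and induction, $c^n$ is a coalgebra morphism from $(C\ot D)^{(n)}$ to $C^{(n)}\ot D^{(n)}$ for even $n$, and to $D^{(n)}\ot C^{(n)}$ for odd $n$. Accordingly, $mc^n(f_n\ot g_n)$ equals $m(f_n\ot g_n)c^n$ or $m(g_n\ot f_n)c^n$. Apply the first assertion to $C^{(n)}$ and $D^{(n)}$, and precompose with $c^n$. In both cases the inverse obtained is $mc^{n+1}(f_{n+1}\ot g_{n+1})$.

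(ii) We have $(f\ot g)\delta=(f\ot j_{x'})*(j_y\ot g)$. Both factors are invertible, because $1\ot j_{x'}:K\to K\ot L$ and $j_y\ot 1:L\to K\ot L$ are $\Vv$-functors. The inverse of their composite is
\[
(j_y\ot g^\dagger)*(f^\dagger\ot j_{x'})=c(g^\dagger\ot f^\dagger)\delta=(f^\dagger\ot g^\dagger)c\delta .
\]
For the second assertion, apply this to $f_n$, $g_n$ and $C^{(n)}$.
\end{proof}

The next statement contains the usual anti-multiplicativity and anti-comultiplicativity of antipodes, cf.\ \cite[Theorem 3.7]{BCV}.

\begin{corollary}\label{co:anti}
Let $A$ be a semi-Hopf category.
\begin{enumerate}[(i)]
\item If a coalgebra morphism $f:C\to A_{xy}$ is convolution invertible, then $f^\dagger$ is a coalgebra morphism $C^{(1)}\to A_{yx}$.
\item If the components of a $\Vv$-functor $f:A\to K$ are convolution invertible, then their inverses form a $\Vv$-functor $f^\dagger:A\to K^{op}$.
\item If $A$ is Hopf, then every coalgebra morphism $f:C\to A_{xy}$ is stably invertible.
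\end{enumerate}
\end{corollary}

\begin{proof}
For (i), invert both sides of $\delta f=(f\ot f)\delta$ and of $\epsilon f=\epsilon$, using Lemma \ref{le:products}(ii). For (ii), invert both sides of $fm=m(f\ot f)$ and of $fj=j$, using Lemma \ref{le:products}(i). In (iii), $f$ has the inverse $Sf$. By (i) this is a coalgebra morphism on $C^{(1)}$, so the argument can be repeated.
\end{proof}

\subsection{Equalizers and coequalizers of the antipode axioms}

Let $B$ be a semi-Hopf category with a family of morphisms $s:B_{xy}\to B_{yx}$. Put
\[
\ell_{xy}=1*s:B_{xy}\to B_{xx},\qquad r_{xy}=s*1:B_{xy}\to B_{yy}.
\]
The family $s$ is an antipode precisely when $\ell_{xy}=e_x$ and $r_{xy}=e_y$ for all $x,y$.

\begin{lemma}\label{le:locus}
\begin{enumerate}[(i)]
\item Suppose that $s$ is a $\Vv$-functor $B\to B^{op}$. For all $x,y$, let $i:E_{xy}\to B_{xy}$ be a joint equalizer in $\Vv$ of the pairs $(\ell_{xy},e_x)$ and $(r_{xy},e_y)$. Then $E$ is a $\Vv$-category in such a way that $i$ is a $\Vv$-functor.
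\item Suppose that $s:B_{xy}^{(1)}\to B_{yx}$ is a coalgebra morphism. Let $p:B_{xx}\to N$ be a coequalizer in $\Vv$ of $(\ell_{xy},e_x)$, or let $p:B_{yy}\to N$ be a coequalizer of $(r_{xy},e_y)$. Then $N$ is a coalgebra in such a way that $p$ is a coalgebra morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m^{[k]}$ for the composition of $k$ factors and $\delta^{[k]}$ for the comultiplication into $k$ factors.

(i) We have $\delta m=(m\ot m)(1\ot c\ot 1)(\delta\ot\delta)$ and $sm=m(s\ot s)c$. Therefore
\begin{align*}
\ell m&=m^{[4]}(1\ot 1\ot s\ot s)(1\ot 1\ot c)(1\ot c\ot 1)(\delta\ot\delta)\\
&=m^{[3]}(1\ot\ell\ot s)(1\ot c)(\delta\ot 1),\\
rm&=m^{[4]}(s\ot s\ot 1\ot 1)(c\ot 1\ot 1)(1\ot c\ot 1)(\delta\ot\delta)\\
&=m^{[3]}(s\ot r\ot 1)(c\ot 1)(1\ot\delta).
\end{align*}
In each case, the second equality combines the two instances of $c$ into a single one and moves $\delta$ through it by naturality. Now precompose with $i\ot i:E_{xy}\ot E_{yz}\to B_{xy}\ot B_{yz}$ and use $\ell i=j\epsilon i$ and $ri=j\epsilon i$. This gives
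\[
\ell m(i\ot i)=\ell i\ot\epsilon i=j\epsilon m(i\ot i),\qquad rm(i\ot i)=\epsilon i\ot ri=j\epsilon m(i\ot i).
\]
So $m(i\ot i)$ factors through $E_{xz}$. Since $\ell j=j=rj$, the units factor through $E$ as well. The axioms hold in $E$ because each $i$ is monic.

(ii) This time we use $\delta s=c(s\ot s)\delta$, and move $m$ through a combined instance of $c$:
\begin{align*}
\delta\ell&=(m\ot m)(1\ot c\ot 1)(1\ot 1\ot c)(1\ot 1\ot s\ot s)\delta^{[4]}\\
&=(m\ot 1)(1\ot c)(1\ot\ell\ot s)\delta^{[3]},\\
\delta r&=(m\ot m)(1\ot c\ot 1)(c\ot 1\ot 1)(s\ot s\ot 1\ot 1)\delta^{[4]}\\
&=(1\ot m)(c\ot 1)(s\ot r\ot 1)\delta^{[3]}.
\end{align*}
If $p\ell=pj\epsilon$, the first formula gives
\[
(p\ot p)\delta\ell=p\ell\ot pj=(pj\ot pj)\epsilon=(p\ot p)\delta j\epsilon .
\]
If $pr=pj\epsilon$, the second gives $(p\ot p)\delta r=pj\ot pr=(p\ot p)\delta j\epsilon$. Moreover $\epsilon\ell=\epsilon=\epsilon r$. So in both cases $(p\ot p)\delta$ and $\epsilon$ factor through $p$. The axioms hold in $N$ because $p$ is epic.
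\end{proof}

\section{Construction of free and cofree Hopf categories}\label{se:construction}

\subsection{The free Hopf category}

Let $A$ be a semi-Hopf category with set of objects $X$. A stably invertible morphism $\iota:A\to Q$ of $\Cat\Vv_X$ is \emph{universal} if every stably invertible morphism $A\to K$ of $\Cat\Vv_X$ equals $g\iota$ for a unique $g:Q\to K$.

\begin{lemma}\label{le:Qexists}
Suppose that $\Vv$ has coproducts, that $\Cat\Vv_X$ has coequalizers, and that the forgetful functor $\Cat\Vv_X\to\Vv^{X\times X}$ has a left adjoint $T$. Then a universal $\iota:A\to Q$ exists.
\end{lemma}

\begin{proof}
Define a graph by $G_{xy}=\coprod_{n\text{ even}}A_{xy}\sqcup\coprod_{n\text{ odd}}A_{yx}$. Let $a_n$ be the inclusion of the $n$-th summand, followed by $G\to TG$. Morphisms $g:TG\to K$ correspond bijectively to families of sequences $(ga_n)$, one for each $A_{xy}$.

Consider the conditions that $ga_0$ be a $\Vv$-functor and that these sequences be chains of inverses. They say that $g$ coequalizes the pairs
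\[
(a_0m,\ m(a_0\ot a_0)),\quad (a_0j,\ j),\quad (a_n*a_{n+1},\ e),\quad (a_{n+1}*a_n,\ e),
\]
where the convolutions are taken in $[A_{xy}^{(n)},TG]$. This is a set of parallel pairs of $\Vv$ with codomains among the Hom-objects of $TG$. Taking coproducts of their domains, we get a pair of graph morphisms $R\rightrightarrows TG$, and hence a pair $TR\rightrightarrows TG$ in $\Cat\Vv_X$. Let $q:TG\to Q$ be its coequalizer. As chains of inverses are unique, $\iota=qa_0$ is universal.
\end{proof}

\begin{theorem}\label{thm:free}
Suppose that $\Vv$ has equalizers, and let $\iota:A\to Q$ be a universal stably invertible $\Vv$-functor. Then $Q$ has a unique semi-Hopf structure for which $\iota$ is a morphism of semi-Hopf categories. With this structure $Q$ is a Hopf category, and every morphism from $A$ to a Hopf category factors uniquely through $\iota$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:formal}(i) and universality, $\iota$ is an epimorphism of $\Cat\Vv_X$.

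\underline{Step 1: the coalgebra structure.} The $\Vv$-functor $(\iota\bullet\iota)\delta:A\to Q\bullet Q$ is stably invertible by Lemma \ref{le:products}(ii), and so is $\epsilon:A\to\mathbb I$. Hence there are unique $\Vv$-functors $\delta:Q\to Q\bullet Q$ and $\epsilon:Q\to\mathbb I$ with $\delta\iota=(\iota\bullet\iota)\delta$ and $\epsilon\iota=\epsilon$. The coalgebra axioms are equalities of $\Vv$-functors on $Q$. They hold after precomposition with $\iota$, so they hold. Taking chains of inverses in the two defining equations yields
\[
\delta\iota_n=(\iota_n\ot\iota_n)c^n\delta,\qquad \epsilon\iota_n=\epsilon .
\]
Thus every component of $\iota_n$ is a coalgebra morphism on $A_{xy}^{(n)}$.

\underline{Step 2: the candidate antipode.} By Corollary \ref{co:anti}(ii) and Lemma \ref{le:formal}(iii), $\iota_1:A\to Q^{op}$ is a stably invertible $\Vv$-functor. So $\iota_1=s\iota$ for a $\Vv$-functor $s:Q\to Q^{op}$. Taking chains gives $s\iota_n=\iota_{n+1}$ for all $n$.

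\underline{Step 3: the antipode axioms.} Form $\ell$, $r$ and $i:E\to Q$ as in Lemma \ref{le:locus}(i). Since $\iota_n$ is a coalgebra morphism, in $[A_{xy}^{(n)},Q]$ we have
\[
\ell\iota_n=\iota_n*\iota_{n+1}=j\epsilon\iota_n,\qquad r\iota_n=\iota_{n+1}*\iota_n=j\epsilon\iota_n .
\]
Hence $\iota_n=i\iota'_n$ for some $\iota'_n$. The components of $i$ are monic, so $\iota'_0:A\to E$ is a $\Vv$-functor, and it is stably invertible by Lemma \ref{le:formal}(ii). Therefore $\iota'_0=t\iota$ for some $t:Q\to E$. Now $it\iota=\iota$ implies $it=1$. It follows that $\ell=\ell it=j\epsilon it=j\epsilon$, and likewise $r=j\epsilon$. So $s$ is an antipode.

\underline{Step 4: the universal property.} Let $f:A\to K$ be a morphism to a Hopf category, with object map $u$. Any factorization of $f$ through $\iota$ has object map $u$. We may therefore replace $K$ by $u^*K$ and assume that $u$ is the identity. By Corollary \ref{co:anti}(iii), $f$ is stably invertible, so $f=g\iota$ for a unique $\Vv$-functor $g$. The equalities $\delta g=(g\bullet g)\delta$ and $\epsilon g=\epsilon$ hold after precomposition with $\iota$. Hence $g$ is a morphism of semi-Hopf categories.
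\end{proof}

\subsection{The cofree Hopf category}

Hopf categories are not a self-dual notion, so this case needs its own argument. A stably invertible coalgebra morphism $\pi:P_{xy}\to A_{xy}$ is \emph{universal} if every stably invertible coalgebra morphism $C\to A_{xy}$ equals $\pi g$ for a unique coalgebra morphism $g:C\to P_{xy}$.

\begin{lemma}\label{le:Pexists}
Suppose that $\Vv$ has countable products, that $\Coalg(\Vv)$ has equalizers, and that the forgetful functor $\Coalg(\Vv)\to\Vv$ has a right adjoint $T^c$. Then a universal $\pi:P_{xy}\to A_{xy}$ exists for all $x,y$.
\end{lemma}

\begin{proof}
Put $D=T^c(A_{xy}\times A_{yx}\times A_{xy}\times\cdots)$, and let $b_n$ be the counit followed by the $n$-th projection. Coalgebra morphisms $g:C\to D$ correspond bijectively to sequences $(b_ng)$.

Consider the conditions that $b_0g$ be a coalgebra morphism and that $(b_ng)$ be a chain of inverses. They say that $g$ equalizes the pairs
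\[
(\delta b_0,\ (b_0\ot b_0)\delta),\quad(\epsilon b_0,\ \epsilon),\quad(b_n*b_{n+1},\ e),\quad(b_{n+1}*b_n,\ e),
\]
where the convolutions are taken in $[D^{(n)},A]$. Let $R$ be the product of the codomains of these countably many pairs. We obtain two coalgebra morphisms $D\rightrightarrows T^cR$. Their equalizer in $\Coalg(\Vv)$, followed by $b_0$, is universal.
\end{proof}

\begin{theorem}\label{thm:cofree}
Suppose that $\Vv$ has coequalizers, and let $\pi^{xy}:P_{xy}\to A_{xy}$ be a universal stably invertible coalgebra morphism for each $x,y\in A^0$. Then the coalgebras $P_{xy}$ form a semi-Hopf category $P$ in a unique way such that $\pi:P\to A$ is a morphism. This is a Hopf category, and every morphism from a Hopf category to $A$ factors uniquely through $\pi$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:formal}(i) and universality, each $\pi^{xy}$ is a monomorphism of $\Coalg(\Vv)$. We do not claim that it is monic in $\Vv$.

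\underline{Step 1: the composition.} The coalgebra morphism $m(\pi^{xy}\ot\pi^{yz})$ is stably invertible by Lemma \ref{le:products}(i), and so is $j_x:I\to A_{xx}$. Hence there are unique coalgebra morphisms $m:P_{xy}\ot P_{yz}\to P_{xz}$ and $j_x:I\to P_{xx}$ with $\pi m=m(\pi\ot\pi)$ and $\pi j=j$. Associativity and unitality are equalities of coalgebra morphisms. They hold after composition with $\pi$, so they hold. Taking chains of inverses yields
\begin{equation}\label{eq:pim}
\pi^{xz}_nm=mc^n(\pi^{xy}_n\ot\pi^{yz}_n),\qquad \pi^{xx}_nj=j .
\end{equation}

\underline{Step 2: the candidate antipode.} By Corollary \ref{co:anti}(i) and Lemma \ref{le:formal}(iii), $\pi^{xy}_1:P_{xy}^{(1)}\to A_{yx}$ is a stably invertible coalgebra morphism. So $\pi_1^{xy}=\pi^{yx}s$ for a coalgebra morphism $s:P_{xy}^{(1)}\to P_{yx}$. Taking chains gives $\pi^{yx}_ns=\pi^{xy}_{n+1}$ for all $n$.

\underline{Step 3: the antipode axioms.} Fix $x,y$ and let $p:P_{xx}\to N$ be the coequalizer in $\Vv$ of $\ell_{xy}$ and $e_x$. By Lemma \ref{le:locus}(ii), it is a coalgebra morphism. From \eqref{eq:pim} and Step 2 we get
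\[
\pi_n^{xx}\ell_{xy}=mc^n(\pi_n^{xy}\ot\pi_{n+1}^{xy})\delta .
\]
The right hand side is $\pi^{xy}_n*\pi^{xy}_{n+1}$ for even $n$ and $\pi^{xy}_{n+1}*\pi^{xy}_n$ for odd $n$, both computed in $[P_{xy}^{(n)},A]$. So it equals $j_x\epsilon=\pi_n^{xx}e_x$. Hence $\pi_n^{xx}=\pi'_np$ for some $\pi'_n:N\to A_{xx}$.

Since $p$ is epic in $\Vv$, the morphism $\pi'_0$ is a coalgebra morphism, and it is stably invertible by Lemma \ref{le:formal}(ii). Therefore $\pi'_0=\pi^{xx}t$ for a coalgebra morphism $t:N\to P_{xx}$. Now $\pi^{xx}tp=\pi^{xx}$ implies $tp=1$, and so
\[
\ell_{xy}=tp\ell_{xy}=tpe_x=e_x .
\]
In the same way, $\pi_n^{yy}r_{xy}=mc^n(\pi_{n+1}^{xy}\ot\pi_n^{xy})\delta=j_y\epsilon$. The same argument, applied to the coequalizer of $r_{xy}$ and $e_y$, gives $r_{xy}=e_y$. So $s$ is an antipode.

\underline{Step 4: the universal property.} Let $f:K\to A$ be a morphism from a Hopf category. The identity of $K_{xy}$ is stably invertible by Corollary \ref{co:anti}(iii). By Lemma \ref{le:formal}(i), so is the component $f:K_{xy}\to A_{fx,fy}$. It therefore factors as $\pi g$ for a unique coalgebra morphism $g:K_{xy}\to P_{fx,fy}$. The equalities $gm=m(g\ot g)$ and $gj=j$ hold after composition with $\pi$. Hence $g$ is a morphism of semi-Hopf categories.
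\end{proof}

\begin{remark}\label{rem:large}
Lemma \ref{le:Pexists} and Theorem \ref{thm:cofree} treat one Hom-object at a time, so they remain valid when $A^0$ is a proper class. They apply, for instance, to the category of all algebras over a commutative ring, enriched in universal measuring coalgebras \cite{HLV}. Over a field, this is a motivating example in \cite{GV}.
\end{remark}

\section{Local presentability}\label{se:lp}

\subsection{Enriched categories over a base that is not closed}

For a monoidal category $\Ww$ we put $\opCat\Ww=(\Cat{\Ww^{op}})^{op}$, in accordance with the convention for opgraphs in \cite{GV}. An opcategory has cocompositions $A_{xz}\to A_{xy}\ot A_{yz}$ and counits $A_{xx}\to I$. A morphism $A\to B$ consists of a map $u:B^0\to A^0$ and compatible morphisms $A_{ux,uy}\to B_{xy}$. For a one-point set $X$, the categories $\Cat\Ww_X$ and $\opCat\Ww_X$ are $\Alg(\Ww)$ and $\Coalg(\Ww)$.

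The first lemma follows the argument of \cite{Porst0} for one object. The second is due to Kelly and Lack \cite[Theorem 4.5]{KL} for a closed base. We need it for a base that is not closed, so we give a proof.

\begin{lemma}\label{le:fibres}
Let $\Ww$ be locally presentable with an accessible monoidal product, and let $X$ be a set. Then $\Cat\Ww_X$ and $\opCat\Ww_X$ are locally presentable. Their forgetful functors to $\Ww^{X\times X}$ have a left adjoint and a right adjoint, respectively.
\end{lemma}

\begin{proof}
Consider the accessible functors $F,G:\Ww^{X\times X}\to\Ww^{X\times X\times X}\times\Ww^X$ given by
\[
FA=\big((A_{xy}\ot A_{yz}),(I)\big),\qquad GA=\big((A_{xz}),(A_{xx})\big).
\]
The category $\Cat\Ww_X$ is obtained from the inserter of $(F,G)$ by equifiers that express the axioms. The category $\opCat\Ww_X$ is obtained in the same way from the inserter of $(G,F)$. Both are accessible by (P4). The first forgetful functor creates limits, as well as $\lambda$-filtered colimits whenever $\ot$ preserves them. The second creates all colimits. Now apply (P4) and (P3).
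\end{proof}

\begin{lemma}\label{le:total}
Let $\Ww$ be locally $\lambda$-presentable, with a monoidal product that preserves $\lambda$-filtered colimits in each variable. Then $\Cat\Ww$ is locally $\lambda$-presentable.
\end{lemma}

\begin{proof}
For a map $u:X\to Y$, the functor $u^*:\Cat\Ww_Y\to\Cat\Ww_X$ preserves limits and $\lambda$-filtered colimits, since these are computed on each Hom-object. So it has a left adjoint $u_!$. Given a diagram $(A_i)$ in $\Cat\Ww$, let $u_i:A_i^0\to X$ be the colimit of the sets of objects. The colimit of the $(u_i)_!A_i$ in $\Cat\Ww_X$ is then a colimit of $(A_i)$. Thus $\Cat\Ww$ is cocomplete.

For a $\lambda$-presentable object $W$ of $\Ww$, consider the graph over $\{0,1\}$ with $W$ in position $(0,1)$ and the initial object elsewhere. Let $[W]$ be the free $\Ww$-category on it. Then
\begin{equation}\label{eq:gen}
\Cat\Ww([W],A)\cong\coprod_{x,y\in A^0}\Ww(W,A_{xy}).
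\end{equation}
For initial $W$ this set is $A^0\times A^0$. The functors \eqref{eq:gen} are therefore jointly faithful and jointly conservative, so the $[W]$ form a strong generator. By (P1), it remains to show that they are $\lambda$-presentable.

Let $(A_i)$ be a $\lambda$-filtered diagram and $X=\colim A_i^0$. For a finite tuple $\bar x$ in $X$, let $\mathcal J(\bar x)$ be the category of pairs $(i,\bar x')$ where $\bar x'$ is a tuple in $A_i^0$ that maps to $\bar x$. These categories are $\lambda$-filtered, and the functors between them that omit or repeat entries are final. Put
\[
L_{xy}=\colim_{\mathcal J(x,y)}(A_i)_{x'y'} .
\]
By finality and the hypothesis on $\ot$, the object $L_{xy}\ot L_{yz}$ is the colimit over $\mathcal J(x,y,z)$ of the objects $(A_i)_{x'y'}\ot(A_i)_{y'z'}$, and similarly for three factors. Hence the $A_i$ induce a $\Ww$-category structure on $L$, and $L=\colim A_i$. Finally,
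\[
\coprod_{x,y\in X}\Ww(W,L_{xy})\cong\coprod_{x,y\in X}\colim_{\mathcal J(x,y)}\Ww(W,(A_i)_{x'y'})\cong\colim_i\coprod_{x',y'\in A_i^0}\Ww(W,(A_i)_{x'y'}),
\]
so the functor \eqref{eq:gen} preserves this colimit.
\end{proof}

\subsection{Hopf $\Vv$-categories}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $\Vv$ be a locally presentable category with an accessible monoidal product and a lax braiding.
\begin{enumerate}[(i)]
\item The inclusion $\Hopf\Vv\to\sHopf\Vv$ has a left adjoint $H$ and a right adjoint $H^c$. The morphisms $A\to HA$ and $H^cA\to A$ are the identity on objects. In particular, Hopf categories are closed under all limits and colimits of semi-Hopf categories.
\item The category $\Hopf\Vv$ is locally presentable, and so is $\Hopf\Vv_X$ for every set $X$.
\item If $\Vv$ is locally $\lambda$-presentable for an uncountable regular cardinal $\lambda$, and $\ot$ preserves filtered colimits in each variable, then $\Hopf\Vv$ is locally $\lambda$-presentable.
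\end{enumerate}
\end{theorem}

\begin{proof}
(i) The category $\Vv$ is complete and cocomplete. By Lemma \ref{le:fibres}, the hypotheses of Lemmas \ref{le:Qexists} and \ref{le:Pexists} are satisfied. Theorems \ref{thm:free} and \ref{thm:cofree} then give the two adjoints.

(ii) By Lemma \ref{le:fibres}, $\Coalg(\Vv)$ is locally presentable. Its colimits are computed in $\Vv$, so its monoidal product preserves $\lambda$-filtered colimits whenever that of $\Vv$ does. Choose $\lambda$ so large that this holds and $\Coalg(\Vv)$ is locally $\lambda$-presentable. By Lemma \ref{le:total}, $\sHopf\Vv$ is locally $\lambda$-presentable. By (i) and (P2), so is $\Hopf\Vv$. Both adjunctions restrict to the categories over $X$, and $\sHopf\Vv_X$ is locally presentable by Lemma \ref{le:fibres}. So (P2) also applies to $\Hopf\Vv_X$.

(iii) We check that the given $\lambda$ can be used in the proof of (ii). The category $\Coalg(\Vv)$ is obtained from the inserter of $C\mapsto(C,C)$ and $C\mapsto(C\ot C,I)$. One then takes the equifier of two transformations from $C\mapsto(C,C,C)$ to $C\mapsto(C\ot C\ot C,C,C)$. All four functors preserve filtered colimits, and at each of the two stages the first functor preserves $\lambda$-presentable objects. By (P5), $\Coalg(\Vv)$ is $\lambda$-accessible. Being cocomplete, it is locally $\lambda$-presentable.
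\end{proof}

\begin{corollary}\label{co:rings}
For every commutative ring $R$, the category of $R$-linear Hopf categories is locally $\aleph_1$-presentable. It is both reflective and coreflective in the category of $R$-linear semi-Hopf categories. \qed
\end{corollary}

\begin{remark}\label{rem:rings}
Suppose that the tensor product of $R$-modules is very flat, and let $J$ be an ideal. The projections $R^J\to R$ are jointly monic, so $R^J/JR^J\to(R/J)^J$ is injective. Hence the family $(a)_{a\in J}$ lies in $JR^J$, which means that $J$ is finitely generated. So $R$ is noetherian and all its modules are flat; that is, $R$ is a finite product of fields. These are the only rings covered by \cite[Theorem 3.9]{GV}. We claim no novelty for the existence of the two adjoints for ordinary $R$-bialgebras: the classical construction of the Hopf envelope works over any $R$, and the right adjoint is in \cite{Porst2}.

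Theorem \ref{thm:main} also covers Yetter--Drinfeld modules over an arbitrary bialgebra over a field, where the braiding need not be invertible. It covers as well the category of $R$-algebras with $\ot_R$, which is not closed for $R\neq0$.
\end{remark}

\subsection{Two counterexamples}

The first example shows that accessibility cannot be dropped from Theorem \ref{thm:main}, even for a symmetric product on a semisimple abelian category.

\begin{example}\label{ex:wild}
Let $k=\mathbb F_2$ and $\Vv=\Vect_k\times\Vect_k$, which is locally finitely presentable. Define
\[
(A_1,A_2)\ot(B_1,B_2)=\big(A_1\oplus B_1,\ A_2\oplus B_2\oplus(A_1^{**}\ot_kB_1^{**})\big),\qquad I=(0,0).
\]
Let $\mathcal G$ be the symmetric monoidal category of vector spaces graded by $\{0,1,2\}$, with the tensor product truncated above degree $2$. The functor
\[
\Phi:\Vv\to\mathcal G,\qquad \Phi(A_1,A_2)=k\oplus A_1^{**}\oplus A_2,
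\]
is faithful. Since the double dual is additive, $\Phi(A\ot B)\cong\Phi A\ot\Phi B$. Give $\Vv$ the constraints of $\oplus$ in the first component, and the degree $2$ part of the constraints of $\mathcal G$ in the second. Then $\Phi$ sends constraints to constraints. So $\Vv$ is symmetric monoidal and $\Phi$ is a strong symmetric monoidal functor. We show that $\Hopf\Vv$ \emph{has no strong generator}, and so is not locally presentable.

Let $M$ be a vector space and $U=M^{**}$. Let $N\subseteq U\ot_kU$ be a subspace that contains all $u\ot v+v\ot u$; in characteristic $2$ it is then stable under the flip. So $k\oplus U\oplus N$ is a Hopf subalgebra, in $\mathcal G$, of the truncated shuffle algebra of $U$. Recall that there the product of $u,v\in U$ is $u\ot v+v\ot u$, the coproduct is deconcatenation, and the antipode reverses tensors. In degree $1$ the structure maps are the sum, the diagonal, zero and the identity. They therefore come from $\Vv$, and $R_N=(M,N)$ is a Hopf algebra in $\Vv$. Write $R$ for the case $N=U\ot_kU$.

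Given a set $\mathcal S$ of Hopf categories, choose an infinite cardinal $\kappa$ that bounds the dimensions of the first components of all their Hom-objects. Let $M$ have a basis $\Lambda$ with $|\Lambda|>\kappa$. Let $U_0\subseteq U$ be the union of the $M'^{**}$ over all subspaces $M'\subseteq M$ of dimension at most $\kappa$. Choose an ultrafilter on $\Lambda$ that contains the complement of every subset of cardinality at most $\kappa$. The limit along it is a linear form $u$ on $M^*=k^\Lambda$. For each $M'$ as above, some element of $M^*$ vanishes on $M'$ and has limit $1$. Hence $u\notin U_0$.

Choose a linear form $\theta$ on $U$ with $\theta(U_0)=0$ and $\theta(u)=1$, and put $N=\ker(\theta\ot\theta)$. This subspace contains $U_0\ot_kU_0$ and all $v\ot w+w\ot v$, but not $u\ot u$. So $R_N$ is a proper subobject of $R$.

A coalgebra morphism $(f_1,f_2):C\to R$ satisfies $f_2=(f_1^{**}\ot f_1^{**})\delta'$, where $\delta':C_2\to C_1^{**}\ot_kC_1^{**}$ is a component of the comultiplication of $C$. If $\dim C_1\le\kappa$, it follows that $f_2$ takes values in $U_0\ot_kU_0\subseteq N$. Thus every morphism from a member of $\mathcal S$ to $R$ factors through $R_N$, and $\mathcal S$ is not a strong generator. The same argument applies to the category of Hopf algebras in $\Vv$.
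\end{example}

The second example shows that part (iii) fails for $\lambda=\aleph_0$, even when $\Vv$ is closed, symmetric and very flat.

\begin{example}\label{ex:rank}
Let $M$ be the commutative monoid with elements $1$ and $a_q^n$, for $q\in\mathbb Q$ and $n\geq1$, in which $a_qa_{q'}=a_q$ for $q<q'$. Order it totally, with $1$ as largest element and with $a_q^n\le a_{q'}^{n'}$ if $q<q'$, or if $q=q'$ and $n\ge n'$. The multiplication is monotone. Let $\Vv$ be the lattice of down-sets of $M$, where $U\ot W$ is the down-set generated by all products. It is locally finitely presentable and closed symmetric monoidal, and as a poset it is very flat.

A coalgebra is a down-set $U$ with $U\subseteq U\ot U$. A down-set with largest element $a_q^n$ is not a coalgebra. So the coalgebras are $M$ and the down-sets without a largest element, which are the sets $\{a_q^n\mid q<t\}$ for $t\in[-\infty,\infty]$. They form the chain $L=[-\infty,\infty]\sqcup\{\top\}$, on which $\ot$ is the minimum. A Hopf category is therefore a set $X$ with a symmetric function $d:X\times X\to L$ such that
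\[
d(x,x)=\top,\qquad \min(d(x,y),d(y,z))\le d(x,z).
\]
The morphisms are the maps that do not decrease $d$.

Suppose that $d$ takes a real value $t$. Define monotone maps $\varphi_n:L\to L$ by $\varphi_n(t')=t'$ for $t'>t$, and $\varphi_n(t')=\min(t',t-1/n)$ for $t'\le t$. Then $(X,d)$ is the colimit of the chain $(X,\varphi_nd)$, and its identity factors through no member of this chain. So a finitely presentable object only takes the values $-\infty$, $\infty$ and $\top$. By the description in the proof of Lemma \ref{le:total}, filtered colimits preserve this property. Hence the two-point Hopf category with $d(x,y)=0$ is not a filtered colimit of finitely presentable objects.
\end{example}

\subsection{Hopf opcategories}

Put $\opsHopf\Vv=(\sHopf{\Vv^{op}})^{op}$ and $\opHopf\Vv=(\Hopf{\Vv^{op}})^{op}$. Thus a semi-Hopf opcategory is an $\Alg(\Vv)$-opcategory, and a Hopf opcategory is one that has an antipode. The category $\Vv^{op}$ is almost never locally presentable, but the results of Section \ref{se:construction} still apply to it.

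\begin{theorem}\label{thm:op}
Let $\Vv$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item The inclusion $\opHopf\Vv\to\opsHopf\Vv$ has a left and a right adjoint, and both leave the set of objects unchanged.
\item For every set $X$, the categories $\opCat\Vv_X$, $\opsHopf\Vv_X$ and $\opHopf\Vv_X$ are locally presentable.
\item None of the categories $\opCat\Vv$, $\opsHopf\Vv$ and $\opHopf\Vv$ is accessible.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\Cat{\Vv^{op}}_X=(\opCat\Vv_X)^{op}$ and $\Coalg(\Vv^{op})=\Alg(\Vv)^{op}$. By Lemma \ref{le:fibres}, the complete and cocomplete category $\Vv^{op}$ satisfies the hypotheses of Lemmas \ref{le:Qexists} and \ref{le:Pexists}. Apply Theorems \ref{thm:free} and \ref{thm:cofree} to it.

(ii) The category $\Alg(\Vv)$ is locally presentable. Its monoidal product is accessible, because its $\lambda$-filtered colimits are computed in $\Vv$ for large $\lambda$. Lemma \ref{le:fibres}, applied to $\Vv$ and to $\Alg(\Vv)$, settles the first two categories. The third follows from (i) and (P2).

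(iii) Let $\mathcal K$ be one of the three categories. For a set $X$, let $JX\in\mathcal K$ have $X$ as set of objects. In the first case let all its Hom-objects be the initial object of $\Vv$, and in the other two the initial algebra $I$. Then $\mathcal K(JX,B)=\Set(B^0,X)$. So $J:\Set^{op}\to\mathcal K$ is fully faithful and is a left adjoint.

If $\mathcal K$ were accessible, $J\{0,1\}$ would be $\lambda$-presentable for some regular $\lambda$. Then $\{0,1\}$ would be $\lambda$-presentable in $\Set^{op}$. However, the set $\{0,1\}^\lambda$ is the $\lambda$-cofiltered limit of the sets $\{0,1\}^\alpha$ for $\alpha<\lambda$. The characteristic function of a single point of $\{0,1\}^\lambda$ factors through none of them, which is a contradiction.
\end{proof}

\section{Conclusions and outlook}

For every locally presentable category with an accessible monoidal product and a lax braiding, we have obtained the adjunctions below. The middle arrows are the inclusions, the upper arrows are their left adjoints, and the lower arrows are their right adjoints.
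\[
\xymatrix@C=5pc{\Hopf\Vv\ar[r]&\sHopf\Vv\ar@<-1.5ex>[l]_-{H}\ar@<1.5ex>[l]^-{H^c}}
\qquad
\xymatrix@C=5pc{\opHopf\Vv\ar[r]&\opsHopf\Vv\ar@<-1.5ex>[l]\ar@<1.5ex>[l]}
\]
The two categories on the left are locally presentable. The two on the right are not, but they become so once the set of objects is fixed. With a single object, both diagrams reduce to the Hopf envelope and the cofree Hopf algebra of a bialgebra in $\Vv$. For $\Vv=\Set$, stable invertibility is pointwise invertibility. Theorems \ref{thm:free} and \ref{thm:cofree} then return the localization of a category at all its arrows and its groupoid of isomorphisms.

One point remains open. Example \ref{ex:wild} shows that, without accessibility of the product, $\Hopf\Vv$ can fail to be locally presentable. It does not show that $H$ or $H^c$ can fail to exist, and we do not know whether this can happen over a locally presentable base. By Theorems \ref{thm:free} and \ref{thm:cofree}, in such an example one of the universal stably invertible morphisms would have to be missing.

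\end{document}
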